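\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\F{\mathbb{F}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\U{{\rm U}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\LG{{\rm G}}
\newcommand\LF{{\rm F}}
\newcommand\LE{{\rm E}}
\newcommand\Gr{{\rm Gr}}
\newcommand\St{{\rm St}}
\newcommand\tr{{\rm tr}\,}

\begin{document}

\title[Cohomogeneity two actions]
{Cohomogeneity two actions on simple compact Lie groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isometric actions of cohomogeneity two on all simple compact
Lie groups with a biinvariant metric, and hence on all irreducible symmetric
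spaces of compact type, up to orbit equivalence. Apart from Hermann actions,
$\sigma$-actions and lifts of actions on spheres and on the Cayley plane, there
are eight series and five isolated examples. We also prove that, for $k\ge2$ and
$n\ge 6k+4$, every action of cohomogeneity at most $k$ on $\SO(n)$, $\SU(n)$ or
$\Sp(n)$ is the lift of a linear action on a Stiefel manifold of frames of length
at most $2k+1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected simple compact Lie group with a biinvariant
metric. A closed connected subgroup $H\subseteq G\times G$ acts isometrically on
$G$ by $(h_1,h_2)\cdot g=h_1gh_2^{-1}$. The codimension $c(H)$ of a principal
orbit is the \emph{cohomogeneity} of the action. In this article we determine
all actions with $c(H)=2$. Two subgroups of $G\times G$ are called
\emph{equivalent} if one is carried to the other by inner automorphisms, by maps
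$\sigma\times\sigma$ with $\sigma\in{\rm Aut}(G)$, and by interchanging the
factors. These operations are induced by isometries of $G$.

Most examples come from two constructions. The first gives the \emph{Hermann
groups} $K\times K'$, where $K$ and $K'$ are symmetric subgroups of $G$, and the
twisted diagonals $\Delta^\sigma G=\{(g,\sigma(g))\}$, which define the
\emph{$\sigma$-actions}. All of these actions are hyperpolar \cite{hptt}. For the
second, call $S\subset G$ a \emph{sphere subgroup} if, up to local isomorphism,
$(G,S)$ is one of
\begin{gather*}
(\SO(n),\SO(n-1)),\quad(\SU(n),\SU(n-1)),\quad(\Sp(n),\Sp(n-1)),\\
(\Spin(7),\LG_2),\quad(\Spin(9),\Spin(7)),\quad(\LG_2,\SU(3)),\quad(\LF_4,\Spin(9)),
\end{gather*}
so that $G/S$ is a sphere or, in the last case, the Cayley plane. We call $H$ a
\emph{lift} if it has $S\times\{1\}$ or $\{1\}\times S$ as a normal subgroup. The
orbits of $H$ are then the preimages of the orbits of a linear action on a sphere,
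or of an isometric action on the Cayley plane. The main result is this.

\begin{theorem}\label{ThmMain}
Let $G$ be a simply connected simple compact Lie group and let $H\subset G\times G$
be a closed connected subgroup with $c(H)=2$. Then, up to equivalence, $H$ is
contained in one of the following groups and has the same orbits as that group:
\begin{enumerate}
\item[(i)] a Hermann group or a twisted diagonal of cohomogeneity two;
\item[(ii)] a lift of cohomogeneity two;
\item[(iii)] a group $A\times K$ from Table~\ref{TMain}.
\end{enumerate}
All groups in {\rm(iii)} act with cohomogeneity two, and none of them acts polarly.
\end{theorem}

\begin{table}[h]
\begin{center}\begin{tabular}{|c|c|c|c|c|}\hline
No. & $G$ & $K$ & $A$ & Range\\ \hline\hline
1 & $\SO(2m+1)$ & $\SO(2)\cdot\SO(2m-1)$ & $\U(m)$ & $m\ge3$\\ \hline
2 & $\SO(4m+1)$ & $\SO(2)\cdot\SO(4m-1)$ & $\Sp(m)\cdot\Sp(1)$ & $m\ge2$\\ \hline
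3 & $\SO(17)$ & $\SO(2)\cdot\SO(15)$ & $\Spin(9)$ & \\ \hline
4 & $\SO(4m)$ & $\SO(2)\cdot\SO(4m-2)$ & $\Sp(m)\cdot\U(1)$ & $m\ge2$\\ \hline
5 & $\SO(8)$ & $\SO(3)\cdot\SO(5)$ & $\LG_2$ & \\ \hline
6 & $\SO(2m)$ & $\U(m)$ & $\SO(2)\cdot\SO(2m-3)$ & $m\ge5$\\ \hline
7 & $\SO(10)$ & $\U(5)$ & $\SO(2)\cdot\Spin(7)$ & \\ \hline\hline
8 & $\SU(2m+1)$ & ${\rm S}(\U(2)\cdot\U(2m-1))$ & $\Sp(m)\cdot\U(1)$ & $m\ge2$\\ \hline
9 & $\SU(2m)$ & $\Sp(m)$ & $\SU(2)\cdot\SU(2m-2)$ & $m\ge3$\\ \hline
10 & $\SU(2m)$ & $\Sp(m)$ & ${\rm S}(\U(1)\cdot\U(2)\cdot\U(2m-3))$ & $m\ge3$\\ \hline
11 & $\SU(2m)$ & $\Sp(m)$ & $\SO(3)\cdot\U(2m-3)$ & $m\ge3$\\ \hline\hline
12 & $\LE_6$ & $\LF_4$ & $\Spin(10)$ & \\ \hline
13 & $\LE_6$ & $\LF_4$ & ${\rm S}(\U(5)\cdot\U(1))\cdot\Sp(1)$ & \\ \hline
\end{tabular}
\caption{The remaining actions of cohomogeneity two.}\label{TMain}
\end{center}
\end{table}

For the five exceptional groups, Theorem~\ref{ThmMain} is due to Kollross
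\cite{low}. That paper is our starting point, and rows 12 and 13 are taken from it.
What we prove here is the case of the classical groups.

The actions in (i) and (ii) are known. Hyperpolar and cohomogeneity one actions on
irreducible compact symmetric spaces were classified in \cite{hyperpolar}. Linear
actions of cohomogeneity two on spheres were determined by Hsiang and Lawson
\cite{hsl}, with corrections by Uchida \cite{uchida} and Straume \cite{straume}.
For the other spaces of rank one see Gorodski and Kollross \cite{gk}.

In higher rank, cohomogeneity two has mainly been studied as an obstacle in the
classification of polar actions \cite{polar,low}. The orbit space is then always a
Riemannian orbifold \cite{lt} and all slice representations are polar, so that
these give no information about polarity. Individual non-polar examples appear in
that work as cases to be excluded. Kollross and Lytchak \cite{kl} eventually proved
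that polar actions in higher rank are hyperpolar, by an argument which does not
require a list of the non-polar actions. Recently Caballero and Rotmeister
\cite{cr} treated the group $\Sp(2)$ in a study of actions whose orbit space is an
orbifold.

An action of $A\subset G$ on a symmetric space $G/K$ corresponds to the action of
$A\times K$ on $G$. Hence Theorem~\ref{ThmMain} also settles the remaining
irreducible symmetric spaces of compact type.

\begin{theorem}\label{ThmTypeI}
Let $G/K$ be a symmetric space of rank at least two, where $G$ is simple and
compact. An isometric action of cohomogeneity two of a compact connected group on
$G/K$ is orbit equivalent to a Hermann action, to the action of $A$ on $G/K$ for a
row of Table~\ref{TMain}, or to one of the actions of
\begin{gather*}
\SU(n-1)\ \text{on}\ \SU(n)/\SO(n),\ n\ge3;\qquad
\Sp(n-1)\cdot\U(1)\ \text{on}\ \Sp(n)/\U(n),\ n\ge2;\\
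\Spin(7)\ \text{on}\ \SO(9)/\SO(4)\cdot\SO(5).
\end{gather*}
In particular, it is either hyperpolar or a subaction of an action of
cohomogeneity one.
\end{theorem}

In \cite{low} the actions of cohomogeneity less than $20$ on $\LE_8$ are also
determined. For the classical groups we have the following statement, which holds
in every cohomogeneity.

\begin{theorem}\label{ThmLow}
Let $G(n)$ be $\SO(n)$, $\SU(n)$ or $\Sp(n)$, let $k\ge2$ and $n\ge6k+4$. A closed
connected subgroup $H\subseteq G(n)\times G(n)$ with $c(H)\le k$ is equivalent to a
group which has $\{1\}\times G(n-j)$ as a normal subgroup, for some $j\le2k+1$.
\end{theorem}

The orbits of such a group are the preimages of the orbits of a linear action on
the Stiefel manifold of $j$-frames. So Theorem~\ref{ThmLow} reduces the problem to
representations; it does not classify these. The Hermann group
$\U(m)\times(\SO(2k+1)\cdot\SO(2m-2k-1))$ shows that the bound on $j$ is optimal for
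$\SO(2m)$.

The classifications in \cite{hyperpolar,polar,low} descend through chains of
maximal subgroups. We avoid this recursion by observing that the cohomogeneity of
a linear group on the Grassmannian of $j$-planes increases with $j$ up to the
middle dimension. If one side of $H$ preserves a subspace, the other side is
therefore controlled by its action on $2$-planes, where very few groups have low
cohomogeneity.

Section~\ref{Prelim} collects general facts and Section~\ref{Grass} deals with
Grassmannians. Theorem~\ref{ThmMain} is proved in Sections~\ref{SecSO}--\ref{SecSp},
Theorem~\ref{ThmTypeI} in Section~\ref{SecTypeI} and Theorem~\ref{ThmLow} in
Section~\ref{SecLow}.

\section{Preliminaries}\label{Prelim}

All subgroups are closed and connected. The cohomogeneity depends only on Lie
algebras, so we pass freely between locally isomorphic groups.

\paragraph{\bf Notation.}
As in \cite{low}, the symbol $\times$ is reserved for subgroups of $G\times G$, and
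products inside $G$ are written with a dot. Let $\F$ be $\R$, $\C$ or $\HH$, let
$d=\dim_\R\F$ and $V=\F^n$, and let $G=G(n)$ be $\SO(n)$, $\SU(n)$ or $\Sp(n)$
accordingly. For a subspace $W\subseteq V$ we denote by $G(W)\subseteq G$ the
corresponding group, acting trivially on $W^\perp$. We write $\Gr_j$ for the
Grassmannian of $j$-planes and $\St_j=G/G(n-j)$ for the Stiefel manifold. For
$j\le n/2$ let $K_j$ be the connected stabilizer of a $j$-plane.

The groups in rows 1--11 of Table~\ref{TMain} are embedded by their standard
representations, or by the spin representations of $\Spin(7)$ and $\Spin(9)$, plus
a trivial summand where necessary. If this leaves two conjugacy classes in $\SO(n)$,
they are exchanged by an element of ${\rm O}(n)$ normalizing the other factor, so the
resulting groups are equivalent. In row 11, $A$ consists of those elements of
${\rm S}(\U(3)\cdot\U(2m-3))$ whose first block lies in $\U(1)\cdot\SO(3)$.

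A subgroup $A\subseteq G$ is \emph{$l$-split} if it preserves a subspace whose
dimension and codimension are both at least $l$. It is \emph{split} if it is
$2$-split. We note:
\begin{equation}\label{Summand}
\parbox{0.85\textwidth}{If $n\ge3l-2$ and $A$ is not $l$-split, then $V$ has an
irreducible summand of codimension less than $l$.}
\end{equation}
Indeed, otherwise all irreducible summands have dimension less than $l$, and a sum
of some of them has dimension between $l$ and $2l-2$.

\begin{lemma}\label{LmNested}
If $H\subseteq H'$ and $c(H)=c(H')$, then $H$ and $H'$ have the same orbits.
\end{lemma}

\begin{proof}
On a dense set the $H$-orbits are open and closed in the $H'$-orbits, hence equal to
them. By compactness of $H$, equality passes to limit points.
\end{proof}

Let $H_1,H_2\subseteq G$ be the two projections of $H$, and let $N_1\times N_2$ be the
largest product subgroup of $H$. Then $N_i$ is normal in $H_i$, the quotients
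$H_1/N_1$ and $H_2/N_2$ are locally isomorphic, and $\dim H=\dim N_1+\dim H_2$. This
implies the next lemma, which of course also holds with the indices interchanged.

\begin{lemma}\label{LmNormal}
If $H_1=G$, then $N_1=G$ or $H=\Delta^\sigma G$. If $c(H)=2$ and $S$ is a simple normal
subgroup of $H_1$ with
$$\dim H_1-\dim S+2<\dim G-\dim H_2,$$
then $S\subseteq N_1$.
\end{lemma}

When applying it, we use that a proper subgroup has codimension at least $n-1$ in
$\SO(n)$ for $n\ge7$, at least $4$ in $\SU(n)$ for $n\ge3$, and at least $4n-4$ in
$\Sp(n)$. We also need the cohomogeneities of the Hermann actions in
Table~\ref{THermann}, see \cite{hptt,hyperpolar}.

\begin{table}[h]
\begin{center}\begin{tabular}{|c|c|c|c|}\hline
$G$ & $K$ & $K'$ & $c(K\times K')$\\ \hline\hline
$G(n)$ & $K_i$ & $K_j$ & $\min(i,j)$\\ \hline
$\SO(2m)$ & $\U(m)$ & $K_j$ & $\lfloor j/2\rfloor$\\ \hline
$\SO(2m)$ & $\U(m)$ & $\U(m)$, either class & $\lfloor m/2\rfloor$ or, for even $m$, $m/2-1$\\ \hline
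$\SU(2m)$ & $\Sp(m)$ & $K_j$ & $\lfloor j/2\rfloor$\\ \hline
$\SU(n)$ & $\SO(n)$ & $K_j$ & $j$\\ \hline
$\SU(2m)$ & $\Sp(m)$, $\SO(2m)$ & $\Sp(m)$, $\SO(2m)$ & at least $m-1$\\ \hline
$\Sp(n)$ & $\U(n)$ & $K_j$ & $j$\\ \hline
\end{tabular}
\caption{Cohomogeneities of some Hermann actions.}\label{THermann}
\end{center}
\end{table}

\paragraph{\bf Irreducible subgroups.}
By a \emph{tensor product group} we mean one of
\begin{itemize}
\item $\SO(a)\cdot\SO(b)$ on $\R^{ab}$ with $3\le a\le b$;
\item $\Sp(a)\cdot\Sp(b)$ on $\R^{4ab}$ with $a\le b$;
\item $\SU(a)\cdot\SU(b)$ on $\C^{ab}$ with $2\le a\le b$;
\item $\Sp(a)\cdot\SO(b)$ on $\HH^{ab}$ with $b\ge3$.
\end{itemize}
Let $A\subseteq G(w)$ be irreducible on $\F^w$. By \cite{dynkin}, $A$ lies in
$\U(w/2)\subset\SO(w)$ or in $\U(w)\subset\Sp(w)$, or in a tensor product group, or $A$
is simple and the associated complex representation is irreducible.

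In the last case let $N$ be the complex degree, and suppose that the image is not
$\SU(N)$, $\SO(N)$ or $\Sp(N/2)$. The tables of representations of low degree
\cite{ave,hyperpolar} show that
\begin{equation}\label{ThreeN}
\dim A<3N.
\end{equation}
Apart from representations of $\SU(2)$, those with $N\le20$ are the following, with
the degrees in parentheses.
\begin{itemize}
\item Orthogonal: $\SU(3)$ $(8)$, $\Sp(2)$ $(10,14)$, $\LG_2$ $(7,14)$, $\SU(4)$ $(15,20)$,
$\Spin(7)$ $(8)$, $\Sp(3)$ $(14)$, $\Spin(9)$ $(16)$.
\item Symplectic: $\Sp(2)$ $(16,20)$, $\Sp(3)$ $(14)$, $\SU(6)$ $(20)$.
\item Not self-dual: $\SU(3)$ $(6,10,15)$, $\SU(4)$ $(10,20)$, $\SU(5)$ $(10,15)$,
$\SU(6)$ $(15)$, $\Spin(10)$ $(16)$.
\end{itemize}

\begin{lemma}\label{LmIrr}
Let $A$ be a proper irreducible subgroup of $G(w)$, where $w\ge5$ if $\F=\R$ and $w\ge2$
otherwise.
\begin{enumerate}
\item[(i)] If $\F=\C$, then $A$ is conjugate to a subgroup of $\SO(w)$ or $\Sp(w/2)$, or
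else $w\ge6$ and $\dim A\le w^2/4+2$. In particular $\dim A\le w(w+1)/2$, and
$\dim A\le w(w-1)/2$ unless $A$ lies in $\Sp(w/2)$.
\item[(ii)] If $\F=\R$, then $A$ is $\SU(w/2)$, $\U(w/2)$, $\LG_2\subset\SO(7)$ or
$\Spin(7)\subset\SO(8)$, or else $\dim A\le w^2/8+w/4+3$, with equality only for
$\Sp(w/4)\cdot\Sp(1)$.
\item[(iii)] If $\F=\HH$, then $\dim A\le w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For subgroups of tensor product groups the bounds are immediate. For simple groups
with irreducible complex representation they follow from \eqref{ThreeN} if $w\ge12$,
$w\ge21$, $w\ge6$, respectively, and from the list above for smaller $w$. If
$A\subset\U(w/2)\subset\SO(w)$ does not contain $\SU(w/2)$, then (i), applied to the
semisimple part, gives $\dim A\le w^2/8+w/4+1$. Finally $\dim\U(w)=w^2$.
\end{proof}

\section{Actions on Grassmannians}\label{Grass}

For a group $A$ acting on $V$, let $c_j(A)$ be its cohomogeneity on $\Gr_j$. Let $f_j(A)$
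be its cohomogeneity on the manifold of flags $E'\subset E$ with $\dim E'=j-1$ and
$\dim E=j$. Then $f_j\ge c_j$, and for $\F=\R$ the number $f_2$ is the cohomogeneity on
$\St_2$. If $H_2\subseteq K_j$, then $c(H)\ge c_j(H_1)$.

The next lemma is a continuous analogue of a theorem of Livingstone and Wagner
\cite{lw} on permutation groups.

\begin{lemma}\label{LmMono}
If $A\subseteq G$ and $2j+2\le n$, then $c_j(A)\le c_{j+1}(A)$.
\end{lemma}

\begin{proof}
We use unoriented Grassmannians. By the Cartan--Helgason theorem
\cite[Ch.~V, \S4]{helgason}, the $G$-module $L^2(\Gr_j)$ is multiplicity free, and each of
its irreducible summands also occurs in $L^2(\Gr_{j+1})$. On both spaces the Laplacian is
the Casimir operator of $G$. So the number of independent $A$-invariant eigenfunctions
with eigenvalue at most $t$ on $\Gr_j$ does not exceed the corresponding number for
$\Gr_{j+1}$. For an isometric action of cohomogeneity $c$ on a closed manifold, this
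number is asymptotic to a positive multiple of $t^{c/2}$, see \cite{bh}.
\end{proof}

Suppose that $A$ preserves a subspace $W$ of codimension $i\le j\le n/2$. A generic
$j$-plane $E$ meets $W$ in a $(j-i)$-plane and has $i$ nontrivial principal angles with
$W$. These data vary independently, so
\begin{equation}\label{Angles}
c_j(A)\ge i+c_{j-i}(A|_W).
\end{equation}
For $i=1$ we can write $E=E'\oplus\F(e\cos t+y\sin t)$, where $E'=E\cap W$, $e$ is a fixed
unit normal of $W$, and $y\in W$ is a unit vector orthogonal to $E'$. The plane $E$
determines $t$ and the flag $E'\subset E'\oplus\F y$. For $\F=\R$ these data determine $E$
up to the sign of $y$. Hence
\begin{equation}\label{Hyperplane}
c_j(A)\ge1+f_j(A|_W),\qquad\text{with equality if }\F=\R.
\end{equation}

\paragraph{\bf Gram matrices.}
By Witt's theorem, the orbit of a frame under a classical group is determined by its
Gram matrix. For $j\le m$ this identifies the orbit spaces
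\begin{equation}\label{Gram}
\St_j(\R^{2m})/\U(m),\qquad\St_j(\R^{4m})/\Sp(m),\qquad\St_j(\C^{2m})/\Sp(m)
\end{equation}
with convex bodies in $\Lambda^2\R^j$, $\Lambda^2\R^j\otimes\R^3$ and $\Lambda^2\C^j$,
respectively. Changes of frame act on these spaces in the natural way. In the second
case the centralizer $\Sp(1)$ acts on $\R^3$ by rotations. In the first case $\SU(m)$ has
the same orbits as $\U(m)$ if $j<m$.

\begin{lemma}\label{LmTensor}
Let $A$ be a tensor product group on $\F^w$ and let $2j\le w$. If $j\ge4$ is even, then
$c_j(A)\ge j/2$. If $j=2$, $\F\ne\R$ and $A\ne\SU(2)\cdot\SU(2)$, then $c_2(A)\ge3$.
\end{lemma}

\begin{proof}
Consider a product subspace $V'$ with parameters $a'\le a$, $b'\le b$, and its tensor
product group $A'$. In the cases below, a generic $j$-plane in $V'$ lies in no smaller
product subspace. An element of $A$ carrying one such plane to another therefore
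preserves $V'$. Hence $c_j(A)\ge\dim\Gr_j(V')-\dim A'$. We obtain these lower bounds:
$$
\begin{array}{lll}
\SO(a)\cdot\SO(b):&(a',b')=(3,j),&2j^2-3-j(j-1)/2;\\
\Sp(a)\cdot\Sp(b):&(a',b')=(1,j/2),&j(j-1)/2-3;\\
\SU(a)\cdot\SU(b):&(a',b')=(2,j),&j^2-2;\\
\Sp(a)\cdot\SO(b):&(a',b')=(j,2)\text{ or }(1,2j),&2j^2-j-1\text{ or }2j^2+j-3.
\end{array}
$$
If $a,b$ are too small for these choices, then $\dim A\le dj^2-j$, while
$\dim\Gr_j\ge dj^2$. This proves the first claim.

For $j=2$ and $\F=\HH$ one of the two choices is available, because $w\ge4$, and it gives
$c_2\ge5$. For $j=2$ and $\F=\C$ the choice $(2,3)$ gives $c_2\ge16-11$.
\end{proof}

\begin{proposition}\label{PropPlanes}
Let $n\ge7$ if $\F=\R$, and $n\ge4$ otherwise. Let $A\subset G$ be a proper subgroup which
is not split and has no sphere subgroup as a normal subgroup. Assume $c_2(A)\le2$.
\begin{enumerate}
\item[(i)] If $\F=\R$, then $A$ occurs in Table~\ref{TPlanes}, and the values stated there hold.
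\item[(ii)] If $\F=\C$, then $A\subseteq\SO(n)$, or $A=\Sp(n/2)$, or $n=2m+1$ and
$A\subseteq\Sp(m)\cdot\U(1)$. The group $\Sp(m)\cdot\U(1)$ has $c_2=2$, and $c_3\ge3$ if $m\ge3$.
\item[(iii)] If $\F=\HH$, then $A\subseteq\U(n)$.
\end{enumerate}
\end{proposition}

\begin{table}[h]
\begin{center}\begin{tabular}{|c|c|c|l|}\hline
$A$ & $n$ & $c_2$ & Further values\\ \hline\hline
$\SU(m)$, $\U(m)$ & $2m$ & $1$ & $f_2=1$\\ \hline
$\Sp(m)\cdot\Sp(1)$ & $4m$ & $1$ & $f_2=1$; \ $c_3\ge3$ if $m\ge3$\\ \hline
$\Spin(9)$ & $16$ & $\le1$ & $f_2=1$; \ $c_3\ge3$\\ \hline
$\Sp(m)\cdot\U(1)$ & $4m$ & $2$ & $c_3\ge3$\\ \hline
$\SU(m)$, $\U(m)$ & $2m+1$ & $2$ & $c_3\ge3$\\ \hline
$\Sp(m)\cdot\Sp(1)$ & $4m+1$ & $2$ & $c_3\ge3$\\ \hline
$\Spin(9)$ & $17$ & $2$ & $c_3\ge3$\\ \hline
$\LG_2$ & $8$ & $1$ & $c_3=2$; \ $c_4\ge3$\\ \hline
\end{tabular}
\caption{Subgroups of $\SO(n)$ with low cohomogeneity on $2$-planes.}\label{TPlanes}
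\end{center}
\end{table}

\begin{proof}
By \eqref{Summand}, $A$ is irreducible on a subspace $W$ of codimension at most one.

Suppose first that $A$ has cohomogeneity $c\ge1$ on the projective space of $W$. Let $\ell$
be a line in a principal orbit. Then $f_2(A|_W)-c$ is the cohomogeneity of the isotropy
group $A_\ell$ on the projective space of $\ell^\perp\subset W$. The group $A_\ell$ fixes
the normal vectors to the orbit. These are homomorphisms $\ell\to\ell^\perp$, and their
images are invariant lines. Hence $f_2(A|_W)\ge2$. By \eqref{Hyperplane} this forces $W=V$.

For $\F=\R$ more is true. If $c\ge2$, then $\ell^\perp$ is the sum of $c$ invariant lines
and the tangent space of the orbit, so $f_2\ge2c\ge4$. If $c=1$, the principal orbits in the
unit sphere have at least three principal curvatures, since $A$ is irreducible. Then
$\ell^\perp$ has at least four invariant summands, and again $f_2\ge4$. As $c_2\ge f_2-1$,
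both cases are impossible.

(i) Thus $A$ is transitive on the unit sphere of $W$. The list of such groups and their
isotropy representations \cite{onishchik} gives
$$
f_2(A|_W)=\begin{cases}
0&\text{for }\SO(W),\ \LG_2,\ \Spin(7),\\
1&\text{for }\SU(m),\ \U(m),\ \Sp(m)\cdot\Sp(1),\ \Spin(9),\\
2&\text{for }\Sp(m)\cdot\U(1),\\
3&\text{for }\Sp(m).
\end{cases}
$$
By \eqref{Gram} we have $c_2(A|_W)=f_2(A|_W)$ for the unitary and symplectic groups.
Using \eqref{Hyperplane} and discarding sphere subgroups, we obtain the groups in the
table and the values of $c_2$.

For $\Sp(m)\cdot\Sp(1)\subset\SO(4m)$ with $m\ge3$, \eqref{Gram} gives $c_3\ge9-6$, and this
bound also holds for the subgroup $\Sp(m)\cdot\U(1)$. Counting dimensions gives $c_3\ge2$
for $\Sp(2)\cdot\Sp(1)$, $c_3\ge4$ for $\Sp(2)\cdot\U(1)$, and $c_3\ge3$ for
$\Spin(9)\subset\SO(16)$. For $\U(m)\subset\SO(2m)$ we have
$f_3=\dim(\Lambda^2\R^3/\SO(2))=2$. Now \eqref{Hyperplane} gives the bounds for odd $n$.

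The group $\LG_2$ acts on $\St_3(\R^7)$ with cohomogeneity one, the invariant being the value
of its $3$-form \cite{harvey}. So $f_3=1$. Moreover, $f_4$ is the cohomogeneity of $\SU(3)$ on
$\Gr_3(\R^6)$. This is at least two, because the values of the complex volume form on unit
simple $3$-vectors fill a disc. The last row follows from \eqref{Hyperplane}.

(ii) Let $W\ne V$. Then $A$ is transitive on the projective space of $W$, and it does not
contain $\SU(W)$. Hence $A\subseteq\Sp(m)\cdot\U(1)$ by \cite{onishchik}. Let $\omega$ be the
symplectic form. By \eqref{Gram}, the orbit of a generic plane
$\C x\oplus\C(e\cos t+y\sin t)$ under this group is determined by $t$ and $|\omega(x,y)|$, so
$c_2=2$. For $m\ge3$ we have $f_3=2$, the cohomogeneity of $\U(2)\cdot\U(1)$ on
$\Lambda^2\C^3$, so $c_3\ge3$.

Let $W=V$. If $A$ is not simple, then $A\subseteq\SU(2)\cdot\SU(2)=\SO(4)$ by
Lemma~\ref{LmTensor}. If $A$ is simple and different from $\SO(n)$ and $\Sp(n/2)$, then
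$4n-10\le\dim A<3n$. So $n\le9$, and the list in Section~\ref{Prelim} leaves only
$\LG_2\subset\SO(7)$ and $\Spin(7)\subset\SO(8)$.

(iii) Only $\Sp(W)$ is transitive on the projective space of $W$, so $W=V$. Suppose that $A$ is
not contained in $\U(n)$. By Lemma~\ref{LmTensor} it is simple, and $8n-18\le\dim A<6n$. So
$n\le8$, and no symplectic representation in the list satisfies the first inequality.
\end{proof}

\section{Actions on $\SO(n)$}\label{SecSO}

We begin the proof of Theorem~\ref{ThmMain}. In Sections~\ref{SecSO}--\ref{SecSp} we assume
that $c(H)=2$ and that $H$ is not contained in a group of type (i) or (ii). By
Lemma~\ref{LmNested} it suffices to show that $H$ is equivalent to a subgroup of a group in
Table~\ref{TMain}.

Let $G$ be $\SO(n)$ with $n\ge7$, or $\SU(n)$ or $\Sp(n)$ with $n\ge3$. Our assumption and
Lemma~\ref{LmNormal} have the following consequences.
\begin{enumerate}
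\item[(a)] $H_1$ and $H_2$ are proper subgroups, and $\dim H_1+\dim H_2\ge\dim G-2$.
\item[(b)] $H$ lies in no Hermann group of cohomogeneity at least two. In particular, $H_1$
and $H_2$ are not both split.
\item[(c)] Neither $H_1$ nor $H_2$ has a sphere subgroup as a normal subgroup.
\end{enumerate}
If $H_2\subseteq K_j$ with $j\ge2$, then $c_2(H_1)\le c_j(H_1)\le2$ by Lemma~\ref{LmMono}, and
Proposition~\ref{PropPlanes} applies to $H_1$.

In this section $G=\SO(n)$. We treat $n=8$ last, and assume $n\ne8$ until then.

\paragraph{\bf One side is split.}
Let $H_2\subseteq K_j$ with $j\ge2$, so that $H_1$ occurs in Table~\ref{TPlanes}. We postpone
the first row of that table. In the other cases $c_3(H_1)\ge3$, so $j=2$ and $H_2$ is not
$3$-split. If $c_2(H_1)=2$, then $H$ lies in one of the groups in rows 1--4 of
Table~\ref{TMain}. These have cohomogeneity two by Proposition~\ref{PropPlanes}.

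There remain $H_1=\Sp(m)\cdot\Sp(1)\subset\SO(4m)$ with $m\ge3$, and
$H_1=\Spin(9)\subset\SO(16)$. Since $H_2$ is not $3$-split, it is irreducible on the
complement $W$ of an invariant plane. If $H_2$ does not contain $\SO(W)$, then
Lemma~\ref{LmIrr} gives
$$
\dim H_1+\dim H_2\le\Big(\frac{n^2}8+\frac n4+3\Big)+\Big(\frac{(n-2)^2}4+1\Big)<\dim G-2 ,
$$
contradicting (a). So $\SO(W)\subseteq N_2$ by Lemma~\ref{LmNormal}. Then $H_2/N_2$ is abelian,
and therefore $N_1=H_1$. This gives $c(H)\le f_2(H_1)=1$, a contradiction.

\paragraph{\bf Neither side is split.}
We may assume $2\dim H_1\ge\dim G-2$. The group $H_1$ is irreducible on $V$ or on a hyperplane,
and we apply Lemma~\ref{LmIrr} and (c).

For $n=7$ we get $\dim H_1\le9$, which is too small; recall that the proper irreducible
subgroups of $\SO(7)$ are $\LG_2$ and $\SO(3)$. For $n\ge9$ we have
$2(n^2/8+n/4+3)<\dim G-2$, and $\U(m)\subset\SO(2m+1)$ is also too small. Hence we are in the
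case postponed above.

\paragraph{\bf The case $\SU(m)\subseteq H_1\subseteq\U(m)$, $n=2m\ge10$.}
Here $\SU(m)\subseteq N_1$ and
\begin{equation}\label{DimU}
\dim H_2\ge m^2-m-2.
\end{equation}
By (b) and Table~\ref{THermann}, $H_2$ is not $4$-split and does not lie in a subgroup $\U(m)$.
By \eqref{Summand} it is irreducible on a subspace $W$ of dimension $w=2m-j$ with $j\le3$.

Suppose that $H_2|_W=\SO(W)$. Then $j\in\{2,3\}$ by (a) and (c), and $\SO(W)\subseteq N_2$. By
\eqref{Gram}, $c(H)$ is the cohomogeneity on $\Lambda^2\R^j$ of the group
$H_2|_{W^\perp}\subseteq\SO(j)$. It equals two exactly when $j=3$ and this group is $\SO(2)$.
This is row~6.

Otherwise we use Lemma~\ref{LmIrr} and $\dim H_2\le\dim H_2|_W+j(j-1)/2$.
\begin{itemize}
\item If $H_2|_W$ is $\SU(w/2)$ or $\U(w/2)$, then $j=2$ and $\dim H_2\le(m-1)^2+1$. This
contradicts \eqref{DimU}.
\item If $H_2|_W=\LG_2$, then $m=5$ and $\dim H_2\le17$. This also contradicts \eqref{DimU}.
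\item If $H_2|_W=\Spin(7)$, then $m=5$ and $H_2\subseteq\SO(2)\cdot\Spin(7)$. This is row~7.
\item In all other cases
$$\dim H_2\le\frac{w^2}8+\frac w4+3+\frac{j(j-1)}2\le\frac{m^2}2+\frac m2+3\le m^2-m-2.$$
Equality throughout would require $m=5$, $j=0$ and $4\mid w$, which is impossible.
\end{itemize}

We verify that row 7 has cohomogeneity two. Regard $\SO(10)/\U(5)$ as a space of orthogonal
complex structures $J$ on $\R^8\oplus\R^2$. A generic $J$ is given by three independent data:
the number $\langle Je_9,e_{10}\rangle$; the orthonormal pair $(x,y)$ obtained by normalizing the
projections of $Je_9$ and $Je_{10}$ to $\R^8$; and the restriction of $J$ to the orthogonal
complement of $x,y$ in $\R^8$, which is a point of $\SO(6)/\U(3)=\C{\rm P}^3$. The group
$\Spin(7)$ is transitive on the pairs $(x,y)$, with isotropy group $\SU(3)$. The connected
isotropy group in $\SO(2)\cdot\Spin(7)$ normalizes $\SU(3)$. So it acts on $\C{\rm P}^3$ through a
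group between $\SU(3)$ and $\U(3)$, hence with cohomogeneity one. The total cohomogeneity is two.

\paragraph{\bf The case $n=8$.}
Up to automorphisms of $\Spin(8)$, the maximal subgroups are $\SO(j)\cdot\SO(8-j)$, $1\le j\le4$,
and the adjoint group of $\SU(3)$, see \cite{dynkin}. Hence, up to automorphisms, the proper
subgroups of dimension at least $12$ are
$$
\SO(7),\quad\SO(2)\cdot\SO(6),\quad\SO(6),\quad\LG_2,\quad\SO(3)\cdot\SO(5),\quad\SO(4)\cdot\SO(4),
$$
of dimensions $21$, $16$, $15$, $14$, $13$, $12$. We may assume $\dim H_2\ge\dim H_1$. Then
$\dim H_2\ge13$, and $H_2\ne\SO(7)$ by (c).

Let $H_2$ contain $\SO(6)$. Then $\SO(6)\subseteq N_2$, so $N_1$ contains the semisimple part of
$H_1$. The group $H_1$ occurs in Table~\ref{TPlanes}. If it is $\SU(4)$, $\U(4)$ or
$\Sp(2)\cdot\Sp(1)$, then $c(H)\le f_2=1$. If it is $\Sp(2)\cdot\U(1)$, we get row~4. Finally,
$\LG_2$ is transitive on $\St_2(\R^7)$, so it has the same orbits on $\St_2(\R^8)$ as $\SO(7)$. Thus
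for $H_1=\LG_2$ the group $H$ lies in the lift $\SO(7)\times H_2$ of cohomogeneity two, which we have
excluded.

If $H_2=\SO(3)\cdot\SO(5)$, then $\dim H_1=13$. So $H_1\times H_2$ is a Hermann group of dimension
$26$, contradicting (b).

Let $H_2=\LG_2$. Its conjugacy class is invariant under all automorphisms, so we may assume that
$H_1$ is $\LG_2$, $K_3$ or $K_4$. The slice representation of $\LG_2\times\LG_2$ at the identity is
$\R^7\oplus\R^7$, which has cohomogeneity three. By Table~\ref{TPlanes}, $K_4$ is excluded and $K_3$
gives row~5.

\section{Actions on $\SU(n)$}\label{SecSU}

For $n=3$, (a) and (c) give $H_1=H_2=\SO(3)$, contradicting (b). Let $n\ge4$.

\paragraph{\bf One side is split.}
Let $H_2\subseteq K_j$ with $j\ge2$, and apply Proposition~\ref{PropPlanes}~(ii). The case
$H_1\subseteq\SO(n)$ contradicts (b). If $H_1\subseteq\Sp(m)\cdot\U(1)$, then $j=2$ and we get row~8.
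The case $H_1=\Sp(m)$, $n=2m$, is treated below.

\paragraph{\bf Neither side is split.}
We may assume $2\dim H_1\ge n^2-3$. If $H_1$ is irreducible, then Lemma~\ref{LmIrr} shows that it
lies in $\Sp(m)$, $n=2m$. Proper subgroups of $\Sp(m)$ are too small, so $H_1=\Sp(m)$.

If $H_1$ is irreducible on a hyperplane, then Lemma~\ref{LmIrr} and (c) leave only $n=5$ and
$H_1=\Sp(2)\cdot\U(1)$. Then $\dim H_2\ge11$, and the same argument gives $H_2=H_1$ up to conjugacy.
The slice representation of $H_1\times H_1$ at the identity is $\R^5\oplus\C^4$, where $\R^5$ is a
space of Hermitian matrices acting on $\C^4$. It has the three independent invariants $|x|^2$,
$|v|^2$ and $\langle xv,v\rangle$. So $c(H)\ge3$, a contradiction.

\paragraph{\bf The case $H_1=\Sp(m)$, $n=2m$.}
By (c) we have $m\ge3$, since $\Sp(2)\subset\SU(4)$ is a sphere subgroup. By Lemma~\ref{LmNormal} we
have $H=\Sp(m)\times H_2$, and
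\begin{equation}\label{DimSp}
\dim H_2\ge2m^2-m-3.
\end{equation}
Let $W$ be an irreducible summand for $H_2$ of largest dimension $w=2m-j$. Since
$\dim H_2\le2mw-1$, we have $w\ge4$ if $m\ge4$, and $w\ge3$ if $m=3$. By (b), $H_2$ is not $4$-split.
Hence $j\le3$.

Suppose that $H_2|_W$ contains $\SU(W)$. Then $H_2$ itself contains $\SU(W)$; for $w=j=3$ a
diagonally embedded $\SU(3)$ is excluded by \eqref{DimSp}. So $j\in\{2,3\}$, and $H_2$ is determined
by $B=H_2|_{W^\perp}\subseteq\U(j)$. By \eqref{Gram}, $c(H)$ is the cohomogeneity of $B$ on
$\Lambda^2\C^j$.

For $j=2$ this is two exactly when $B\subseteq\SU(2)$, which gives row~9. For $j=3$ the group $B$
does not contain $\SU(3)$. So it lies in $\U(1)\cdot\U(2)$ or in $\U(1)\cdot\SO(3)$. Both groups have
cohomogeneity two on $\Lambda^2\C^3$, and we obtain rows 10 and~11.

Now suppose that $H_2|_W$ does not contain $\SU(W)$, and let $A$ be its semisimple part. Then
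$\dim H_2\le\dim A+j^2$, and we apply Lemma~\ref{LmIrr}.
\begin{itemize}
\item If $j=0$, then $A$ lies neither in $\SO(2m)$ nor in $\Sp(m)$, by (b). So $\dim H_2\le m^2+2$.
\item If $j=1$, then $\dim H_2\le2m^2-3m+2$.
\item If $j=2$ and $A$ does not lie in $\Sp(m-1)$, then $\dim H_2\le2m^2-5m+7$.
\item If $j=3$, then $\dim H_2\le2m^2-7m+15$.
\end{itemize}
All of these contradict \eqref{DimSp}, unless $m=j=3$ and equality holds. In that case $H_2$ contains
$\SU(W^\perp)$, and interchanging $W$ and $W^\perp$ returns us to the previous case.

It remains to consider $H_2\subseteq\Sp(m-1)\cdot\U(2)$. The orbit of the latter group through the
base point of $\SU(2m)/\Sp(m)$ is a circle, with connected isotropy group $\Sp(m-1)\cdot\Sp(1)$. The
slice consists of pairs $(x,v)$, where $x$ is a traceless Hermitian quaternionic matrix of size
$m-1\ge2$ and $v\in\HH^{m-1}$. The invariants $\tr x^2$, $|v|^2$ and $\langle xv,v\rangle$ are
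independent. Hence $c(H)\ge3$, a contradiction.

\section{Actions on $\Sp(n)$ and on the exceptional groups}\label{SecSp}

Let $G=\Sp(n)$ with $n\ge3$. If one side is split, the other lies in $\U(n)$ by
Proposition~\ref{PropPlanes}, contradicting (b). So each $H_i$ is irreducible on $V$ or on a
hyperplane, or $n=3$ and $H_i\subseteq\Sp(1)^3$. By Lemma~\ref{LmIrr} and (c) we have
$\dim H_i\le n^2$ in all cases. This contradicts (a).

Let $G=\Sp(2)$. Then $H_1$ and $H_2$ are proper and $\dim H\ge8$. Since $H$ is not a lift, neither
$N_1$ nor $N_2$ contains a standard subgroup $\Sp(1)$. If $H_1=\Sp(1)\cdot\Sp(1)$, it follows that
$N_1$ is trivial and $\dim H\le6$; the same holds for $H_2$. All other proper subgroups have dimension
at most four, with equality only for $\Sp(1)\cdot\U(1)$ and $\U(2)$. Hence $H=\U(2)\times\U(2)$, a
Hermann group, contrary to our assumption. For $G=\SU(2)$, every subgroup of $G\times G$ is a lift.

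\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The classical groups have now been dealt with. For the exceptional groups we use the list of all
subgroups of cohomogeneity two in \cite{low}. Each group in that list is $\Delta\LG_2$, or lies in a
Hermann group of cohomogeneity two, or has the form $\SU(3)\times A$ on $\LG_2$ or $\Spin(9)\times A$ on
$\LF_4$, or lies in one of the groups in rows 12 and 13. The last two groups belong to the list
themselves. Rows 1--11 were shown above to have cohomogeneity two.

In every row of Table~\ref{TMain}, $A$ lies in a symmetric subgroup $A^+$ with $c(A^+\times K)=1$. We may
take
\begin{itemize}
\item $K_1$ in rows 1--3, 5 and 8, and $\U(2m)$ in row 4;
\item $K_2$ in rows 7 and 9, and $K_3$ in rows 6, 10 and 11;
\item $\Spin(10)\cdot\U(1)$ in row 12, and $\SU(6)\cdot\Sp(1)$ in row 13.
\end{itemize}
If two nested groups act hyperpolarly on an irreducible compact symmetric space, then they have the same
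orbits or the larger one is transitive \cite[Corollary~D]{hl}. So $A\times K$ is not hyperpolar. In rank at
least two, a polar action with orbits of positive dimension is hyperpolar \cite{kl}. Hence $A\times K$ is not
polar either.
\end{proof}

\section{Actions on symmetric spaces of type I}\label{SecTypeI}

\begin{proof}[Proof of Theorem~\ref{ThmTypeI}]
Let $A_0\subset G$ act with cohomogeneity two on $G/K$. By Theorem~\ref{ThmMain}, $A_0\times K$ lies in a group
of cohomogeneity two which is equivalent to one of type (i), (ii) or (iii). This group contains
$\{1\}\times K$ and is not transitive. Since $K$ is a maximal connected subgroup, the group has the form
$A\times K$. Types (i) and (iii) give the Hermann actions and the actions from Table~\ref{TMain}.

In type (ii), $K$ has no sphere subgroup as a normal subgroup, because $G/K$ has rank at least two. So $A$ has
one. We may assume that $A$ is not symmetric. The following cases remain.

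If $A=\SU(3)\subset\LG_2$, then $K=\SO(4)$ acts on ${\rm S}^6$ with cohomogeneity one. If
$A=\LG_2\subset\SO(7)$, then $c_2=0$ and $c_3=1$.

Let $A=\Spin(7)\subset\SO(9)$. This group is transitive on $\St_3(\R^8)$. It has cohomogeneity one on
$\St_4(\R^8)$, the invariant being the value of the Cayley form \cite{harvey}. By \eqref{Hyperplane} we get
$c_2=c_3=1$ and $c_4=2$.

Let $A=\SU(n-1)$. The cohomogeneity of $K$ on the unit sphere of $\C^n$ is $1$ for $K=K_j$ with $j\ge2$, it is
$0$ for $K=\Sp(n/2)$, and it is $2$ for $K=\SO(n)$.

Let $A=\Sp(n-1)$ or $\Sp(n-1)\cdot\U(1)$. For $K=K_j$ with $j\ge2$ the cohomogeneity is one. The quotient of
the unit sphere of $\HH^n=\C^n\oplus\C^n$ by $K=\U(n)$ is a ball in $\R^3$, on which the factor $\U(1)$ acts by
rotations. So the cohomogeneity is $3$ for the first group and $2$ for the second.

The three actions found are subactions of the cohomogeneity one action of $K_1$. For the actions from
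Table~\ref{TMain}, the last assertion of the theorem was shown in Section~\ref{SecSp}.
\end{proof}

\section{Low cohomogeneity actions on the classical groups}\label{SecLow}

\begin{lemma}\label{LmHalf}
Let $A$ be a proper irreducible subgroup of $G(w)$, where $w\ge9$, and let $4\le j\le w/2$. Then
$c_j(A)\ge\lfloor j/2\rfloor$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LmMono} we may assume that $j$ is even. If $A$ lies in a symmetric subgroup, the claim follows from
Table~\ref{THermann}. If it lies in a tensor product group, it follows from Lemma~\ref{LmTensor}. Otherwise $A$ is
simple and $\dim A<3dw$ by \eqref{ThreeN}. For $j\ge8$ this gives $c_j(A)\ge dw(j/2-3)\ge j$. For $j\le6$,
Proposition~\ref{PropPlanes} shows that $c_2(A)\ge3$, or that $A=\Spin(9)$ and $c_3(A)\ge3$. In both cases
Lemma~\ref{LmMono} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLow}]
A $\sigma$-action on $G(n)$ has cohomogeneity at least $n/2-1>k$. By Lemma~\ref{LmNormal} we may therefore assume
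that $H_1$ and $H_2$ are proper. Put $l=2k+2$, so that $n\ge3l-2$. By \eqref{Summand}, each side is $l$-split or is
irreducible on a subspace $W$ of codimension $i\le2k+1\le n/3$. In the latter case $w=\dim W\ge11$. We call such a
side \emph{full} if its restriction to $W$ contains $G(W)$, and \emph{thin} otherwise.

Suppose that $H_2$ is full. Then $i\ge1$, and $G(W)$ is a normal subgroup of $H_2$ because $i<w$. We claim that
$G(W)\subseteq N_2$, which proves the theorem in this case. If not, $H_1$ has a normal subgroup locally isomorphic to
$G(W)$. Since $w\ge11$ and $n\le3w/2$, this subgroup is conjugate to $G(W)$. Let $z$ be the dimension of its
centralizer, which is $i(i-1)/2$, $i^2$ or $i(2i+1)$. Then
$$\dim H\le\dim G(W)+2z,\qquad\dim G=\dim G(W)+z+dwi.$$
Hence $c(H)\ge dwi-z\ge w/2>k$, a contradiction.

It remains to show that $c(H)>k$ if neither side is full. If both sides are $l$-split, then $c(H)\ge l$.

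Let $H_2$ be $l$-split and $H_1$ thin. By Lemma~\ref{LmMono} and \eqref{Angles},
$$c(H)\ge c_l(H_1)\ge i+c_{l-i}(H_1|_W).$$
This exceeds $k$ if $i>k$. If $i\le k$, then $4\le l-i\le w/2$. Lemma~\ref{LmHalf}, applied to the semisimple part
when $\F=\C$, then gives $c(H)\ge i+\lfloor(l-i)/2\rfloor\ge k+1$.

Finally let both sides be thin. We use Lemma~\ref{LmIrr} and $c(H)\ge\dim G-\dim H_1-\dim H_2$.

For $\F=\R$, a thin side has dimension at most $\lfloor w/2\rfloor^2+i(i-1)/2$, and the function
$(n-i)^2/4+i(i-1)/2$ decreases for $0\le i\le n/3$. If $n$ is odd, both sides therefore have dimension at most
$(n-1)^2/4$, so $c(H)\ge(n-1)/2$. If $n$ is even, both have dimension at most $n^2/4$, and a side which does not lie in
a subgroup $\U(n/2)$ has dimension at most $(n-2)^2/4+1$. So either $c(H)\ge n/2-2$, or $c(H)\ge n/4-1$ by
Table~\ref{THermann}.

For $\F=\C$, a thin side has dimension at most $w(w+1)/2+i^2$, which decreases for $0\le i\le n/3$. If $w$ is odd, its
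dimension is at most $w(w-1)/2+i^2$. If $n$ is odd, both sides have dimension at most $n(n-1)/2+1$, so $c(H)\ge n-3$. If
$n$ is even, both have dimension at most $n(n+1)/2$, and a side which lies neither in $\Sp(n/2)$ nor in $\SO(n)$ has
dimension at most $(n-1)(n-2)/2+4$. So either $c(H)\ge n-6$, or $c(H)\ge n/2-1$ by Table~\ref{THermann}.

For $\F=\HH$, a thin side has dimension at most $(n-i)^2+i(2i+1)\le n^2$, so $c(H)\ge n$.

Since $n\ge6k+4$, all these bounds exceed $k$.
\end{proof}

\end{document}
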